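\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}
\title{The Linear Capacity of Multi-Message Private Information Retrieval\\ from Many Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-message private information retrieval, a user downloads $P$ of $K$ messages from $N$ replicated databases, and no single database may learn anything about which messages were chosen. The capacity is known when $K\le 2P$ or $P$ divides $K$. For every other pair $(K,P)$, we determine the exact capacity of linear schemes for all sufficiently large $N$. For $K=2P+1$ we determine it for every $N\ge2$: it equals $\big(1+\frac1N+\frac{2}{N(N(P+1)+P-1)}\big)^{-1}$. The answer lies strictly below the upper bound of Banawan and Ulukus, and for large $N$ it lies strictly above the previously known rates. The converse rests on a sharp dimension inequality for arbitrary linear queries, together with a description of the queries that nearly attain it.
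\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} lets a user read from replicated databases without telling any one of them what is being read. Sun and Jafar \cite{SJ} found its capacity, the largest possible ratio of desired to downloaded symbols, when one message is wanted. In their scheme every database returns sums of message symbols, with equally many sums for all sets of messages of a given size. A sum of undesired symbols, once downloaded from one database, serves as side information at the other $N-1$.

Banawan and Ulukus \cite{BU} asked for the capacity $C$ when $P$ of the $K$ messages are wanted. Writing $K=mP+r$ with $0\le r<P$, they proved
\begin{equation}\label{eq:BU}
\frac1C\ \ge\ 1+\frac1N+\cdots+\frac1{N^{m-1}}+\frac rP\cdot\frac1{N^m}.
\end{equation}
They also gave linear schemes that meet (\ref{eq:BU}) when $K\le2P$ or $r=0$, and they left the other cases open. Wang, Heidarzadeh and Sprintson later improved the achievable rate for some of these cases \cite{WHS22,WHS25,HWS25}. Recent work \cite{IH} still lists (\ref{eq:BU}) as the best known bound and its tightness as open.

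The gap can be seen at $K=7$, $P=3$, $N=2$. The scheme of \cite{BU} has rate $446/715\approx0.6238$, while (\ref{eq:BU}) allows $12/19\approx 0.6316$. We show that the best rate of a linear scheme is $5/8$. More generally, we find the best linear rate for every $(K,P)$ once $N$ exceeds a threshold that depends only on $K$. All the schemes just cited are linear. Our converse allows any field, any message length, random queries and vanishing error, but it does not cover nonlinear answers.

Both directions build on the side information principle of \cite{SJ}. The scheme stops the Sun--Jafar construction at sums of $K-2P+1$ symbols. It uses the last layer of side information to decode MDS coded mixtures of all the messages. The converse assigns an effective sum length to each dimension of an arbitrary linear query. It then shows that the factor $N$ gained from side information constrains these lengths in the same way as it constrains the lengths of actual sums.

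Section \ref{sec:model} gives the model and Section \ref{sec:main} the result. Sections \ref{sec:ach} and \ref{sec:con} prove achievability and the converse. Section \ref{sec:disc} compares the result with earlier schemes and explains its limits, and Section \ref{sec:conc} concludes.

{\it Notation: We write $[K]=\{1,\dots,K\}$, and $S+k$, $S-k$ for adding an element to a set or removing it. Throughout, $u=K-P$. A binomial coefficient $\binom{\ell}{w}$ is zero when $w>\ell$.}

\section{Problem Statement}\label{sec:model}
The messages $W_1,\dots,W_K$ are independent and uniform on $\F_q^L$. Each of $N\ge2$ databases stores all of them. The user wants the messages indexed by a set $\cP\subset[K]$ of size $P$, and $\cU=[K]\setminus\cP$ indexes the undesired messages. The user draws queries $Q_1^{[\cP]},\dots,Q_N^{[\cP]}$ independently of the messages and sends $Q_n^{[\cP]}$ to database $n$. The answer $A_n^{[\cP]}$ is a function of this query and the messages. We require
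\begin{align}
&\text{[Privacy]}&&\text{for each $n$, the law of $Q_n^{[\cP]}$ does not depend on $\cP$},\label{eq:priv}\\
&\text{[Correctness]}&&H\big(W_\cP\mid A_{1:N}^{[\cP]},Q_{1:N}^{[\cP]}\big)/L\to0 .\label{eq:corr}
\end{align}
Entropy is in $q$-ary units. The limit is along a sequence of schemes with $L\to\infty$, and by Fano's inequality it holds whenever the error probability tends to zero. The rate is $PL/D$, where $D$ is the expected total number of downloaded symbols.

A scheme is \emph{linear} if each answer is the product of a matrix over $\F_q$, determined by the query, with the vector of all $KL$ message symbols. As in \cite{SJMDS}, the \emph{linear capacity} $\Clin$ is the supremum of the rates achievable by linear schemes. We take this supremum over all finite fields.

\section{Main Result: Linear Capacity of Multi-Message PIR}\label{sec:main}
Let $a_0=1$, let $a_j=0$ for $j<0$, and for $j\ge1$ define
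\begin{equation}\label{eq:ab}
a_j=\frac1{N-1}\sum_{i=1}^P\binom Pi a_{j-i},\qquad
b_j=\sum_{s=0}^j\binom{K-P}{s}a_{j-s},\qquad
R_j=\frac{N-1}{N-a_j/b_j}.
\end{equation}

\begin{theorem}\label{thm}
Let $P\ge2$ and $K>2P$. There is a number $N_0$, depending only on $K$, such that
\begin{equation}\label{eq:main}
\Clin=R_{K-2P+1}\qquad\text{for all }N\ge N_0 .
\end{equation}
If $K=2P+1$, then (\ref{eq:main}) holds for every $N\ge2$ and reads
\begin{equation}\label{eq:odd}
\Clin=\Big(1+\frac1N+\frac{2}{N\,(N(P+1)+P-1)}\Big)^{-1}.
\end{equation}
\end{theorem}

We make four remarks.
\begin{enumerate}
\item The case $K\le2P$ is settled in \cite{BU}, and $P=1$ in \cite{SJ}. The linear capacity is therefore determined for every $(K,P)$ and all large $N$.
\item For $K=mP+r$ with $0<r<P$, and $N\to\infty$, the theorem gives
\begin{equation}\label{eq:exp}
\frac1{\Clin}=1+\frac1N+\cdots+\frac1{N^{m-1}}
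+\Bigg(1-\frac{\binom{P-1}{r}}{\binom{K-P}{r}}\Bigg)\frac1{N^m}+O\Big(\frac1{N^{m+1}}\Big).
\end{equation}
The coefficient of $N^{-m}$ is strictly larger than the $r/P$ of (\ref{eq:BU}), and strictly smaller than that of the earlier schemes. Section \ref{sec:disc} has the calculation.
\item The rate $R_{K-2P+1}$ is achievable for every $N\ge2$, with zero error and finite $L$.
\item The proof gives $N_0=2^{O(PK)}$. Some condition on $N$ is necessary, because the formula fails at $(K,P,N)=(11,3,2)$.
\end{enumerate}

\section{Theorem \ref{thm}: Achievability}\label{sec:ach}
We show that $R_d$ is achievable for every $N\ge2$ and every $d$ with $K-2P+1\le d\le K-P$. A \emph{symbol} of $W_k$ is the inner product of $W_k$ with a coefficient vector in $\F_q^L$. Following \cite{SJ}, a \emph{sum of type} $S\subset[K]$ adds one symbol from each message in $S$. Fix a $P\times K$ Vandermonde matrix $\Gamma$ with distinct nodes. A \emph{coded group} consists of the $P$ values obtained by applying $\Gamma$ to a vector that holds one symbol of each message.

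Coded groups and the recursion for $a_j$ both appear in \cite{BU}, in separate schemes for $K\le2P$ and $K\ge2P$. We link them by taking differences of answers, a device that goes back to \cite{CGKS}.

\subsection{An Example: $K=7$, $P=3$, $N=2$}
Each database returns three symbols of each message, one sum for each pair of messages, and two coded groups. This makes $21+21+6=48$ symbols. Let $\cU=\{4,5,6,7\}$.

The three symbols of $W_4$ from one database are reused in the sums of types $\{1,4\}$, $\{2,4\}$, $\{3,4\}$ at the other database. The same is done for $W_5,W_6,W_7$.

In the first coded group both databases use the same undesired symbols $z_4,\dots,z_7$. The interference spans three dimensions. For each pair $k,l\in\cU$, this span contains a combination $c_kz_k+c_lz_l$ with nonzero coefficients. If the sum of type $\{k,l\}$ at database 1 is $v_k+v_l$, we ask database 2 for
\[
(v_k+c_kz_k)+(v_l+c_lz_l).
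\]
Database 2 sees an ordinary sum of two new symbols, and the user obtains $c_kz_k+c_lz_l$ by subtraction. The pairs $45,56,67$ reveal all the interference in the first group. The pairs $57,47,46$ do the same for the second group.

Each database thus supplies $48-12-6=30$ equations in desired symbols alone. With $L=20$, the rate is $60/96=5/8$.

\subsection{Formal Description of the Scheme}
Put $x_s=\lambda a_{d-s}$ for $s\ge0$, where $\lambda>0$ makes every $x_s$ an integer multiple of $P!\,K!$. Then $x_s=0$ for $s>d$, and
\begin{equation}\label{eq:rec}
(N-1)x_s=\sum_{i=1}^P\binom Pi x_{s+i}\qquad(0\le s<d).
\end{equation}

\subsubsection*{The query structure}
Every database is asked, in a fixed order, for $x_{|S|}$ sums of each nonempty type $S$ and for
\[
y=\frac{N-1}{P}\binom ud x_d
\]
coded groups. This structure does not depend on $\cP$.

\subsubsection*{Matching the longest sums to the coded groups}
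The columns of $\Gamma$ indexed by $\cU$ generate a $[u,P]$ MDS code $\mathcal C$. Consider the $Py$ triples $(n,S,i)$ with $2\le n\le N$, $S\subset\cU$, $|S|=d$ and $i\in[x_d]$.

\begin{lemma}\label{lem:match}
Each triple $(n,S,i)$ can be given an index $j\in[y]$ and a codeword $c\in\mathcal C$ supported in $S$, so that for every $j$ the codewords with index $j$ form a basis of $\mathcal C$.
\end{lemma}
\begin{proof}
Take an ordering $k_1,\dots,k_u$ of $\cU$. For each $l\in[P]$, the MDS property gives a codeword with support exactly $\{k_l,\dots,k_{l+u-P}\}$. These $P$ codewords have different first positions, so they form a basis. Let $S_l$ consist of the $d$ cyclically consecutive elements starting at $k_l$. It contains the $l$-th support, since $d\ge u-P+1$. Over all orderings and all $l$, each $d$-subset of $\cU$ occurs as $S_l$ exactly $P\,d!\,(u-d)!$ times. Use each ordering for $(N-1)x_d/(P\,d!\,(u-d)!)$ values of $j$. Each $d$-subset then occurs $(N-1)x_d$ times, once for each of its triples.
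\end{proof}

\subsubsection*{Choosing the symbols}
A \emph{new} symbol is one whose coefficient vector is a new vector of indeterminates.
\begin{enumerate}
\item Every occurrence of a desired message uses a new symbol.
\item Let $S\subset\cU$ with $1\le|S|<d$. Every sum of type $S$ uses new symbols. By (\ref{eq:rec}), each database has $(N-1)x_{|S|}$ sums of types $S\cup A$ with $\emptyset\ne A\subset\cP$. Their undesired parts copy, one to one, the sums of type $S$ at the other databases.
\item Coded group $j$ uses the same new undesired symbols $(z_{j,k})_{k\in\cU}$ at all databases.
\item Let $S\subset\cU$ with $|S|=d$. The $i$-th sum of type $S$ at database 1 uses new symbols $(v_k)_{k\in S}$. At database $n\ge2$ it uses the symbols $(v_k+c_kz_{j,k})_{k\in S}$, where $j$ and $c$ belong to the triple $(n,S,i)$.
\end{enumerate}
Values for the indeterminates are fixed in Lemma \ref{lem:generic}. Finally, as in \cite{SJT}, the user multiplies all coefficient vectors of $W_k$ by a private, uniformly random invertible $L\times L$ matrix, independently for each $k$.

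\subsection{Proof of Correctness, Privacy and Rate}
Step 2 lets the user cancel the interference in every sum that contains a desired symbol. The differences in step 4 give $\sum_kc_kz_{j,k}$ for all $c$ in a basis of $\mathcal C$. This cancels the interference in coded group $j$ at every database.

We count the equations in desired symbols that one database supplies. By (\ref{eq:rec}), there are $(N-1)\binom usx_s$ of them from sums with $s$ undesired symbols, for $0\le s<d$. There are another $Py=(N-1)\binom udx_d$ from coded groups. The total is $(N-1)\lambda b_d$. We set $L=N(N-1)\lambda b_d/P$, so that the user has $PL$ equations in $PL$ unknowns.

\begin{lemma}\label{lem:generic}
For large $q$, the indeterminates can be chosen so that these equations have full rank and, at each database, the coefficient vectors of each message are linearly independent.
\end{lemma}
\begin{proof}
Each requirement says that some determinant is nonzero. The number and degrees of these determinants do not depend on $q$. It therefore suffices to satisfy each requirement separately.

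For full rank, keep one desired symbol in each sum that has any, and set the other desired coefficient vectors of that sum to zero. Within each type, keep each of its desired messages equally often. Keep all desired symbols in the coded groups. By symmetry, $L$ symbols of each desired message are kept. Give them the $L$ unit vectors. The system is then block diagonal. Its blocks are $1$ and the invertible submatrix of $\Gamma$ on the columns $\cP$.

For independence, note that the vectors of one message at one database are distinct new vectors, except that step 4 adds to some of them multiples of vectors from step 3. This change is invertible. So we only need their number to be at most $L$. The number is the same for all messages, and for an undesired message (\ref{eq:rec}) bounds it by
\[
y+N\sum_{s\ge1}\binom{u-1}{s-1}x_s .
\]
Counting only the coded groups and the sums with exactly one desired symbol gives $L\ge Ny+N\sum_{s\ge1}\binom u{s-1}x_s$, which is at least as large.
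\end{proof}

The scheme is therefore correct. After the random change of basis, a database sees for each message a uniformly random list of independent vectors, and these lists are independent across messages. Their law does not depend on $\cP$, so the scheme is private. Each database returns $\lambda(b_d-a_d)$ sums with no desired symbol. The rate is
\[
\frac{(N-1)b_d}{(N-1)b_d+b_d-a_d}=R_d .
\]

\section{Theorem \ref{thm}: Converse}\label{sec:con}
Fix a linear scheme. A vector in $\F_q^{KL}$ has one block for each message, and its \emph{support} is the set of its nonzero blocks. Let $\pi_k$ be the projection on block $k$. For a subspace $Y$, let $Y(S)$ be the subspace of its vectors supported in $S$. For $k\in S$ we have
\begin{equation}\label{eq:ranknull}
\dim\pi_kY(S)=\dim Y(S)-\dim Y(S-k).
\end{equation}

Let $V_n\subset\F_q^{KL}$ be the row space of the matrix used by database $n$. By (\ref{eq:priv}), its law does not depend on the demand. Let $V$ be $V_n$ for a uniformly random $n$, with the messages relabeled by a uniformly random permutation. The law of $V$ is invariant under relabeling.

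For a $P$-set $\cP$ with complement $\cU$, and $0\le w\le u$, define
\[
G_w^\cP=\sum_{S\subset\cU,\ |S|\le w}V(\cP\cup S),\qquad
\gamma_w=\E\dim G_w^\cP,\qquad e_w=\E\dim G_w^\cP(\cU).
\]
Objects with index $-1$ are zero. The space $G^\cP_w$ is spanned by the equations that involve at most $w$ undesired messages. The space $V(\cU)$ is the side information supplied by a database, and $e_w$ measures the part of it with effective length at most $w$. Note that $e_0=0$, $\gamma_0=\E\dim V(\cP)$, $e_u=\E\dim V(\cU)$ and $\gamma_u=\E\dim V$.

We need three lemmas. The first carries the side information principle over to arbitrary linear schemes. The other two concern the random subspace $V$ alone.

\subsection{Side Information}
For the demand $\cP$, let $B=V_1+\dots+V_N$. Let $J=\E\dim B(\cP)$, averaged over $\cP$. The conditional entropy in (\ref{eq:corr}) equals $PL-\E\dim B(\cP)$, so $J/(PL)\to1$. Define
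\begin{equation}\label{eq:mu0}
\mu_0=\frac{J}{N-1}-\gamma_u,\qquad \sigma=\gamma_0-(N-1)\mu_0 .
\end{equation}

\begin{lemma}\label{lem:side}
We have $\sigma\ge0$, and $Ne_w\le\gamma_w-\gamma_0+\binom uw\sigma$ for $0\le w\le u$.
\end{lemma}
\begin{proof}
Expectations in this proof include averages over $\cP$ and $n$. Let $\rho$ be the projection on the blocks in $\cU$, and let $I=\rho B$. Put
\[
\sigma_1=N\gamma_u-\E\dim B,\qquad
\sigma_2=\E\dim(I/\rho V_n)=(\E\dim B-J)-(\gamma_u-\gamma_0).
\]
Here $\sigma_1$ is the expected dimension of the kernel of the sum map $\bigoplus_nV_n\to B$. Both numbers are nonnegative, and $\sigma_1+\sigma_2=\sigma$.

Let $G_{n,w}$ be the space $G_w^\cP$ formed from $V_n$, and let $I_w=\sum_{S\subset\cU,|S|=w}I(S)$. For every $n$ we have $G_{n,w}(\cU)\subset\rho G_{n,w}\subset I_w$. Restricting the sum map gives $Ne_w\le\E\dim I_w+\sigma_1$.

The space $\rho\big(V_n(\cP\cup S)\big)$ equals $I(S)\cap\rho V_n$, so its codimension in $I(S)$ is at most $\dim(I/\rho V_n)$. Also $\E\dim\rho G_{n,w}=\gamma_w-\gamma_0$. Summing over $S$ gives $\E\dim I_w\le\gamma_w-\gamma_0+\binom uw\sigma_2$.
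\end{proof}

\subsection{A Dimension Inequality}
For $0\le\ell\le h$, let
\[
\varphi_{\ell,h}(w)=\binom\ell w\Big/\binom hw\quad(0\le w\le\ell),\qquad \varphi_{\ell,h}(w)=0\quad(w>\ell).
\]
This is the probability that a random $\ell$-subset of an $h$-set contains $w$ given elements. The differences $\nabla\varphi_{\ell,h}(w)=\varphi_{\ell,h}(w)-\varphi_{\ell,h}(w+1)$ are nonnegative and sum to $1$. If $\ell<h$, they are positive for $0\le w\le\ell$. Define
\[
\Psi(t)=\sum_w\varphi_{t,u}(w)(e_w-e_{w-1}),\qquad
\Phi(t)=\sum_w\varphi_{t,u}(w)(\gamma_w-\gamma_{w-1}).
\]
We will often sum by parts, as in $\Psi(t)=\sum_w\nabla\varphi_{t,u}(w)e_w$.

Suppose for a moment that a query consists of $x_s$ sums of each type of size $s$, built from independent symbols. Then $\Psi(t)$ and $\Phi(t-P)$ both equal $\sum_{s\ge1}\binom tsx_s$. For a general query, one inequality survives.

\begin{lemma}\label{lem:ineq}
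For $P\le t<u$, we have $\Psi(t)\ge\Phi(t-P)$.
\end{lemma}
\begin{proof}
For $A\subset\cP$ and $T\subset\cU$ with $|A|=p$ and $|T|=h$, put
\[
Y_w=G^\cP_w(A\cup T),\qquad M_w(A,T)=\sum_{S\subset T,\ |S|\le w}V(A\cup S)\ \subset\ Y_w,
\]
and define
\[
\kappa_w(p,h)=\E\dim Y_w,\qquad g_w=\kappa_w-\kappa_{w-1},\qquad
\delta_w(p,h)=\E\dim\big(Y_w/M_w(A,T)\big).
\]
By invariance, these numbers depend only on $w$, $p$ and $h$. We have $g_w(p,h)=0$ for $w>h$.

Call $(p,h)$ a \emph{state} if $0\le p\le P$ and $t\le p+h\le u$. For a state, put $\ell=t-p$ and
\[
X(p,h)=\sum_w\varphi_{\ell,h}(w)\,g_w(p,h)-\Phi(t-P).
\]
Then $X(0,u)=\Psi(t)-\Phi(t-P)$. We show that $X\ge0$ in every state.

\emph{States with $p=P$.} Build a basis of $V$ by extending bases of $G^\cP_0\subset G^\cP_1\subset\cdots$. Take each vector added at step $s$ from some $V(\cP\cup S)$ with $S\subset\cU$ and $|S|=s$. A random $h$-subset $T$ of $\cU$ contains this $S$ with probability $\varphi_{h,u}(s)$. When it does, the vector lies in $M_w(\cP,T)$ for all $w\ge s$. Hence
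\[
\kappa_w(P,h)-\delta_w(P,h)\ \ge\ \sum_{s\le w}\varphi_{h,u}(s)(\gamma_s-\gamma_{s-1}).
\]
Multiply by $\nabla\varphi_{\ell,h}(w)$ and sum over $w$. Since $\varphi_{\ell,h}\varphi_{h,u}=\varphi_{\ell,u}$, we get
\begin{equation}\label{eq:terminal}
X(P,h)\ \ge\ \sum_w\nabla\varphi_{\ell,h}(w)\,\delta_w(P,h)\ \ge\ 0 .
\end{equation}

\emph{States with $p<P$.} Here $1\le\ell\le h$. Pick $k\in T$ and $k'\in\cP\setminus A$, and exchange their roles by setting $\cP'=\cP-k'+k$. A set with at most $w-1$ elements outside $\cP'$ has at most $w$ elements outside $\cP$. Thus $G^{\cP'}_{w-1}\subset G^\cP_w$, and
\begin{equation}\label{eq:swap}
\pi_kG^{\cP'}_{w-1}(A\cup T)\ \subset\ \pi_kY_w .
\end{equation}
The set $A\cup T$ has $p+1$ elements in $\cP'$ and $h-1$ outside it. By (\ref{eq:ranknull}), the expected codimension in (\ref{eq:swap}) is
\[
\xi_w(p,h)=\big[\kappa_w(p,h)-\kappa_w(p,h-1)\big]-\big[\kappa_{w-1}(p+1,h-1)-\kappa_{w-1}(p,h-1)\big]\ \ge\ 0.
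\]
Multiply by $\nabla\varphi_{\ell,h}(w)$ and sum by parts. For $0\le w<h$ we have
\[
\varphi_{\ell,h}(w+1)=\frac\ell h\,\varphi_{\ell-1,h-1}(w),\qquad
\nabla\varphi_{\ell,h}(w)=\Big(1-\frac\ell h\Big)\varphi_{\ell,h-1}(w),
\]
where terms with the factor $1-\ell/h$ are read as zero if $\ell=h$. The result is
\begin{equation}\label{eq:step}
X(p,h)=\Big(1-\frac\ell h\Big)X(p,h-1)+\frac\ell h\,X(p+1,h-1)+\sum_w\nabla\varphi_{\ell,h}(w)\,\xi_w(p,h).
\end{equation}
Every pair that occurs on the right with a positive coefficient is a state. Induction on $h$, with (\ref{eq:terminal}), gives $X\ge0$.
\end{proof}

\subsection{Queries That Nearly Attain the Inequality}
In the rest of this section, $O(\cdot)$ hides factors that depend only on $K$. In particular, they do not depend on $N$, $q$, $L$ or the scheme. For $1\le s\le u$, define the effective number of sums of each type of size $s$ by
\[
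\mu_s=(e_s-e_{s-1})\Big/\binom us .
\]
The next lemma shows that, when Lemma \ref{lem:ineq} is nearly tight, $\gamma_w$ can be bounded as if these were actual sums.

\begin{lemma}\label{lem:stab}
Let $P\le t<u$ and $\varepsilon=\Psi(t)-\Phi(t-P)+e_u-e_t$. For $1\le w\le u-P$,
\[
\gamma_w-\gamma_0\ \le\ \sum_{s=1}^w\binom us\sum_{i=0}^P\binom Pi\mu_{s+i}+O(\varepsilon).
\]
\end{lemma}
\begin{proof}
We keep the notation of the previous proof. All terms in (\ref{eq:step}) are nonnegative, and every state can be reached from $(0,u)$ through terms with positive coefficients. Since $X(0,u)\le\varepsilon$, we get $X=O(\varepsilon)$ in every state. For the states with $p+h=u$ we have $\ell<h$. Therefore (\ref{eq:terminal}) and (\ref{eq:step}) give
\begin{equation}\label{eq:small}
\delta_w(P,u-P)=O(\varepsilon)\quad(w\le t-P),\qquad
\xi_w(p,u-p)=O(\varepsilon)\quad(p<P,\ w\le t-p).
\end{equation}

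\emph{Step 1: effective lengths are nearly actual lengths.} We prove by downward induction on $p$ that
\begin{equation}\label{eq:delta}
\delta_w(p,u-p)=O(\varepsilon)\qquad(w\le t-p).
\end{equation}
The case $p=P$ is in (\ref{eq:small}). Let $p<P$, $h=u-p$, $\ell=t-p$ and $w\le\ell$, and write $M_w=M_w(A,T)$.

Fix $k\in T$. By the induction hypothesis, $M_{w-1}(A+k,T-k)$ has expected codimension $O(\varepsilon)$ in $G^{\cP'}_{w-1}(A\cup T)$. It is also contained in $M_w$. With (\ref{eq:swap}) and (\ref{eq:small}), this yields
\begin{equation}\label{eq:proj}
\E\dim(\pi_kY_w/\pi_kM_w)=O(\varepsilon).
\end{equation}
Let $\eta_w=\E\dim\big(Y_w/(M_w+Y_{w-1})\big)$. Choose a basis of $M_w+Y_{w-1}$ modulo $Y_{w-1}$ whose vectors each have at most $w$ nonzero blocks in $T$. Its expected size is $g_w(p,h)-\eta_w$. The difference $\dim\pi_k(M_w+Y_{w-1})-\dim\pi_kY_{w-1}$ is at most the number of these vectors whose support contains $k$. Averaging over $k\in T$, and using (\ref{eq:ranknull}) and (\ref{eq:proj}), we find
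\[
g_w(p,h)-g_w(p,h-1)\ \le\ \frac wh\big(g_w(p,h)-\eta_w\big)+O(\varepsilon).
\]
Equivalently,
\begin{equation}\label{eq:omega}
\omega_w:=g_w(p,h-1)-\Big(1-\frac wh\Big)g_w(p,h)\ \ge\ \frac wh\,\eta_w-O(\varepsilon).
\end{equation}
On the other hand, $(1-w/h)\varphi_{\ell,h-1}(w)=\varphi_{\ell,h}(w)$, so
\[
\sum_{w=0}^{\ell}\varphi_{\ell,h-1}(w)\,\omega_w=X(p,h-1)-X(p,h)=O(\varepsilon).
\]
All the coefficients in this sum are positive. Together with (\ref{eq:omega}), this forces $|\omega_w|=O(\varepsilon)$ for $0\le w\le\ell$ and $\eta_w=O(\varepsilon)$ for $1\le w\le\ell$. Moreover $\eta_0=0$, because $Y_0=V(A)=M_0$. Since $\delta_w(p,h)\le\eta_0+\dots+\eta_w$, the induction is complete.

\emph{Step 2: the symbols are nearly independent.} Take $p=0$ and $T=\cU$, so that $g_w(0,u)=\binom uw\mu_w$ for $w\ge1$. The expected codimension of $M_t$ in $V(\cU)$ is $e_u-e_t+\delta_t(0,u)=O(\varepsilon)$.

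Build a basis of $M_t$ by extending bases of $M_1\subset M_2\subset\cdots$, using vectors of support size $w$ at step $w$. By (\ref{eq:delta}), the expected number of vectors added at step $w$ is $\binom uw\mu_w+O(\varepsilon)$. Let $Z_k$ be the span of the basis vectors whose support contains $k$. Then
\[
\sum_{k\in\cU}\E\dim Z_k=\sum_{w\le t}w\,g_w(0,u)+O(\varepsilon)
=\sum_{k\in\cU}\E\dim\pi_kY_t+O(\varepsilon)
=\sum_{k\in\cU}\E\dim\pi_kZ_k+O(\varepsilon).
\]
The second equality uses $|\omega_w|=O(\varepsilon)$ and (\ref{eq:ranknull}). The third uses (\ref{eq:proj}) and $\pi_kZ_k=\pi_kM_t$. Hence the kernels of the maps $\pi_k|_{Z_k}$ have total expected dimension $O(\varepsilon)$.

Let $S\subset\cU$, and expand a vector $v\in M_t(S)$ in the basis. For each $k\in\cU\setminus S$, the part of the expansion that lies in $Z_k$ belongs to the kernel of $\pi_k|_{Z_k}$. If all these parts vanish, then $v$ is a combination of basis vectors supported in $S$. These basis vectors therefore span a subspace of expected codimension $O(\varepsilon)$ in $V(S)$. Averaging over the sets $S$ of size $s$, we obtain
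\begin{equation}\label{eq:beta}
\beta_s:=\E\dim\Big(V(S)\Big/\sum_{k\in S}V(S-k)\Big)\ \le\ \mu_s+O(\varepsilon)\qquad(1\le s\le u).
\end{equation}
By invariance, $\beta_s$ is the same for every $s$-subset of $[K]$.

\emph{Step 3: counting generators.} For each nonempty $S\subset[K]$, choose a basis of $V(S)$ modulo $\sum_{k\in S}V(S-k)$. The vectors chosen for the subsets of any set $S'$ span $V(S')$. So $G^\cP_w$ is spanned, modulo $G^\cP_0$, by the vectors chosen for the sets $S$ with $1\le|S\cap\cU|\le w$. These sets have size at most $w+P\le u$. Thus
\[
\gamma_w-\gamma_0\le\sum_{s=1}^w\binom us\sum_{i=0}^P\binom Pi\beta_{s+i},
\]
and (\ref{eq:beta}) finishes the proof.
\end{proof}

\subsection*{Proof of the Converse of Theorem \ref{thm}}
Let $d=K-2P+1=u-P+1$ and $\theta=a_d/b_d\in(0,1)$. We compare the given scheme with the scheme of Section \ref{sec:ach}, scaled to have the same amount of side information. That is, put $x_s=\lambda a_{d-s}$, where the real number $\lambda\ge0$ satisfies $\sum_{s\ge1}\binom usx_s=e_u$. Then $x_0=\theta e_u/(1-\theta)$.

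It suffices to prove
\begin{equation}\label{eq:goal}
\mu_0\le x_0 .
\end{equation}
Indeed, (\ref{eq:goal}) says that $\mu_0\le\theta(\mu_0+e_u)$. Lemma \ref{lem:side} with $w=u$, together with (\ref{eq:mu0}), gives $N(\mu_0+e_u)\le\gamma_u+\mu_0=J/(N-1)$. Therefore
\[
D\ \ge\ N\gamma_u=\frac{NJ}{N-1}-N\mu_0\ \ge\ \frac{N-\theta}{N-1}\,J=\frac{J}{R_d}.
\]
Since $J/(PL)\to1$, no rate above $R_d$ is achievable.

\subsubsection*{The case $K=2P+1$}
Here $u=P+1$, $d=2$ and $\varphi_{P,u}(w)=1-w/u$. Lemma \ref{lem:ineq} with $t=P$ gives
\[
u(N-1)\mu_0\ \le\ u\gamma_0\ \le\ u\Psi(P)\ \le\ Pe_1+(P-1)(e_u-e_1)=e_1+(P-1)e_u .
\]
For $k\in\cU$, the set $\cP+k$ has $u$ elements. Hence $\gamma_1-\gamma_0\le u(e_u-\gamma_0)$, and Lemma \ref{lem:side} gives
\[
Ne_1\le u(e_u-\gamma_0+\sigma)=u\big(e_u-(N-1)\mu_0\big).
\]
Eliminating $e_1$, we get
\begin{equation}\label{eq:oddbound}
\mu_0\le\frac{N(P-1)+P+1}{(P+1)(N^2-1)}\,e_u .
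\end{equation}
From (\ref{eq:ab}),
\[
a_2=\frac{P\,(N(P-1)+P+1)}{2(N-1)^2},\qquad b_2=\frac{NP\,(N(P+1)+P-1)}{2(N-1)^2}.
\]
So the coefficient in (\ref{eq:oddbound}) is $\theta/(1-\theta)$. This proves (\ref{eq:goal}) for every $N\ge2$. Substituting $a_2$ and $b_2$ in $R_2$ gives (\ref{eq:odd}).

\subsubsection*{The general case}
Write $K=mP+r$ with $0\le r<P$, and let $t=(m-1)P=u-r$. Put $F(\tau)=\sum_{s\ge0}\binom\tau sx_s$. Vandermonde's identity and (\ref{eq:rec}) give
\begin{equation}\label{eq:F}
F(\tau+P)=NF(\tau)\quad(0\le\tau<d),\qquad\text{and hence}\qquad F(t)=N^{m-1}x_0 .
\end{equation}
If $r=0$, this identity, taken with $\lambda=1$, shows that $\theta=N^{1-m}$. The converse is then the known bound (\ref{eq:BU}). So assume $0<r<P$, which gives $\max(P,d)\le t<u$. Assume also that $N>2^K$.

Multiply the inequality of Lemma \ref{lem:side} by $\nabla\varphi_{\tau,u}(w)$ and sum over $w$. Since $\gamma_0\ge(N-1)\mu_0$, we get
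\begin{equation}\label{eq:growth}
\Phi(\tau)+\mu_0\ \ge\ N\big(\Psi(\tau)+\mu_0\big)-2^K\sigma .
\end{equation}
We now run a recursion of the kind used in \cite{SJ,BU}. It starts from $\Phi(0)+\mu_0=N\mu_0+\sigma$. Applying Lemma \ref{lem:ineq} and (\ref{eq:growth}) in turn, and using $N-2^K\ge1$, gives
\[
\Phi(jP)+\mu_0\ge N^{j+1}\mu_0+\sigma\qquad(0\le j\le m-2).
\]
With $\alpha=\Psi(t)-\Phi(t-P)\ge0$, the case $j=m-2$ reads
\begin{equation}\label{eq:chain}
(N^{m-1}-1)\mu_0\ \le\ \Psi(t)-\alpha-\sigma .
\end{equation}

Define the deviations
\[
z_w=e_w-\sum_{s=1}^w\binom usx_s\qquad(0\le w\le u).
\]
Let $z^+=\sum_w\max(z_w,0)$ and $z^-=\sum_w\max(-z_w,0)$. For $w\ge d$ we have $z_w=e_w-e_u\le0$. In particular, $e_u-e_t\le z^-$, and $|z_w|\le|z_t|$ for $w>t$. Since $\nabla\varphi_{t,u}(w)>0$ for $w\le t$, there is a constant $c_0\in(0,1]$, depending only on $K$, such that
\[
\Psi(t)-\big(F(t)-x_0\big)=\sum_{w=0}^t\nabla\varphi_{t,u}(w)\,z_w\ \le\ z^+-c_0z^- .
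\]
Combining this with (\ref{eq:F}) and (\ref{eq:chain}) yields
\begin{equation}\label{eq:final}
(N^{m-1}-1)(\mu_0-x_0)\ \le\ z^+-c_0(z^-+\alpha+\sigma).
\end{equation}

It remains to bound $z^+$, to which only the indices $1\le w\le d-1=u-P$ contribute. For these indices, Lemmas \ref{lem:side} and \ref{lem:stab} give
\[
Ne_w\ \le\ \sum_{s=1}^w\binom us\sum_{i=0}^P\binom Pi\mu_{s+i}+O(z^-+\alpha+\sigma).
\]
By (\ref{eq:rec}),
\[
N\sum_{s=1}^w\binom usx_s=\sum_{s=1}^w\binom us\sum_{i=0}^P\binom Pix_{s+i}.
\]
Subtract, and use $\mu_s-x_s=(z_s-z_{s-1})/\binom us$ for $1\le s\le u$. Summing over the indices with $z_w>0$, we obtain
\[
Nz^+\le c_1(z^++z^-+\alpha+\sigma),
\]
where $c_1$ depends only on $K$. If $N\ge c_1(1+1/c_0)$, then $z^+\le c_0(z^-+\alpha+\sigma)$, and (\ref{eq:final}) proves (\ref{eq:goal}). \hfill$\square$

\section{Discussion}\label{sec:disc}
\subsubsection*{Comparison with earlier bounds}
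Let $0<r<P$ and $d=K-2P+1$, and let $N\to\infty$. Then $a_j=O(1/N)$ for $j\ge1$, so (\ref{eq:F}) gives
\[
N^{m-1}\frac{a_d}{b_d}=\frac{F(u-r)}{F(u)}=\frac{\binom{u-r}{d}}{\binom ud}+O(1/N)=\frac{\binom{P-1}r}{\binom{K-P}r}+O(1/N).
\]
This proves (\ref{eq:exp}).

For $K>2P$, the schemes of \cite{BU,WHS22,WHS25,HWS25} download only sums. Their average multiplicities $x_s$ obey the recursion (\ref{eq:rec}) for all $s\le u$, where the case $s=0$ defines $x_0$. The rate of such a scheme is $(N-1)/(N-\theta')$, with
\[
\theta'=\frac{x_0}{F(u)}=N^{1-m}\,\frac{F(K-r)}{F(K)} .
\]
As $N\to\infty$, only the terms with $s>u$ matter in the last ratio. For these terms, $\binom{K-r}s/\binom Ks\le\binom{P-1}r/\binom Kr$. The coefficients of $N^{-m}$ in the download cost therefore compare as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l}
\text{Bound (\ref{eq:BU})}&1-\binom{P-1}r\big/\binom Pr=r/P\\\hline
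\text{Linear capacity}&1-\binom{P-1}r\big/\binom{K-P}r\\\hline
\text{Earlier schemes}&\text{at least }1-\binom{P-1}r\big/\binom Kr
\end{array}
\]
Since $P<K-P<K$, both gaps are strict.

\subsubsection*{The number of databases}
The product of the coefficients along any path in (\ref{eq:step}) is at least $1/\binom ut$. Each of the $P$ induction steps in Lemma \ref{lem:stab} loses a factor $2^{O(K)}$, and so does the rest of the argument. This gives $N_0=2^{O(PK)}$, which we have not tried to optimize.

The threshold cannot simply be removed. For $(K,P,N)=(11,3,2)$ we have $K-2P+1=6$, but
\[
\frac{a_6}{b_6}=\frac{2620}{16636}\ <\ \frac{10080}{64004}=\frac{a_7}{b_7}.
\]
Hence the scheme of Section \ref{sec:ach} with $d=7$ has a higher rate than $R_6$. For $K\ge2P+2$ and $N<N_0$, this paper does not determine the linear capacity in the cases left open by \cite{BU}.

\subsubsection*{Nonlinear schemes}
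The converse intersects the answer space with other subspaces. Such an intersection extracts common information, which need not be possible for general random variables. We do not know whether a nonlinear scheme can exceed the rate in Theorem \ref{thm}.

\section{Conclusion}\label{sec:conc}
We have found the linear capacity of multi-message PIR for all $K$ and $P$ when there are enough databases, and for any number of databases when $K=2P+1$. An optimal scheme uses Sun--Jafar sums of length at most $K-2P+1$ and spends its last layer of side information on coded mixtures of all the messages. The converse shows that general linear queries have effective sum lengths, and that these obey the same constraints as the lengths of actual sums. The general case with few databases, and the power of nonlinear answers, remain to be understood.

\begin{thebibliography}{9}
\bibitem{CGKS} B.~Chor, O.~Goldreich, E.~Kushilevitz and M.~Sudan, ``Private information retrieval,'' \emph{Journal of the ACM}, vol.~45, no.~6, pp.~965--981, 1998.
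\bibitem{SJ} H.~Sun and S.~A.~Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Transactions on Information Theory}, vol.~63, no.~7, 2017. arXiv:1602.09134.
\bibitem{BU} K.~Banawan and S.~Ulukus, ``Multi-message private information retrieval: Capacity results and near-optimal schemes,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~10, 2018. arXiv:1702.01739.
\bibitem{WHS22} N.~Wang, A.~Heidarzadeh and A.~Sprintson, ``Multi-message private information retrieval: A scalar linear solution,'' in \emph{Proc.\ Allerton Conference}, 2022. arXiv:2208.13237.
\bibitem{WHS25} N.~Wang, A.~Heidarzadeh and A.~Sprintson, ``A low-complexity scheme for multi-message private information retrieval,'' in \emph{Proc.\ CISS}, 2025. arXiv:2502.14054.
\bibitem{HWS25} A.~Heidarzadeh, N.~Wang and A.~Sprintson, ``A linear programming approach to private information retrieval,'' in \emph{Proc.\ IEEE ISIT}, 2025.
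\bibitem{IH} M.~Issa and A.~Heidarzadeh, ``Private structured-subset retrieval,'' arXiv:2605.05160, 2026.
\bibitem{SJMDS} H.~Sun and S.~A.~Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' arXiv:1701.07807, 2017.
\bibitem{SJT} H.~Sun and S.~A.~Jafar, ``The capacity of robust private information retrieval with colluding databases,'' arXiv:1605.00635, 2016.
\end{thebibliography}
\end{document}
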